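\documentclass[12pt]{article}
\usepackage{amsmath}
\title{Slope of the Correlator of Topological Charge Densities in QCD:\\
Its Renormalon and a Definition Free of It.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}

\maketitle

\begin{abstract}
In QCD sum rules and on the lattice, the slope $\chi'(0)$ of the correlator of
topological charge densities is defined by subtracting the perturbative
contribution. We study this subtraction to all orders and find a renormalon at
$u=1$. It leaves $\chi'(0)$ undetermined by a term of order $\Lambda^2$, the order
of $\chi'(0)$ itself. The form of the singularity is derived from the
renormalization group. Its normalization is calculated exactly at leading order in
$1/n_f$, where it equals $3e^{5/3}$. For three flavours, the three-loop
coefficients give an estimated ambiguity of $(0.5\pm0.2)\cdot10^{-3}$~GeV$^2$,
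about as large as the latest sum rule value of the slope. A positive running slope
free of this ambiguity is introduced. It can be computed on the lattice without
contact terms, and its evolution is given to three loops. At leading order in
$1/n_f$ the gradient flow slope is shown to contain the same renormalon. Two sum
rule determinations of $\chi'(0)$ that differ by more than a factor of three give
compatible running slopes.
\end{abstract}

\section{Introduction.}

Ioffe and Samsonov \cite{IS} used the instanton model to study the correlator
\be
\chi(q^2)=i\int d^4x\,e^{iqx}\langle0|T\{Q_5(x),Q_5(0)\}|0\rangle ,\qquad
Q_5=\frac{\alpha_s}{8\pi}G^n_{\mu\nu}\tilde G^n_{\mu\nu}.
\label{chi}
\ee
For three massless flavours they obtained
\be
\chi'(0)=(2.0\pm0.5)\cdot10^{-3}~{\rm GeV}^2 .
\label{vIS}
\ee
This slope enters the sum rule for the quark contribution to the proton spin
\cite{IO} and the Shore--Veneziano formula for the same quantity \cite{SV}. Sum
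rules without instantons give a much smaller number \cite{NSV}. Their three-loop
version \cite{N} yields $\sqrt{\chi'(0)}=24.3\pm3.4$~MeV, that is
\be
\chi'(0)=(0.59\pm0.17)\cdot10^{-3}~{\rm GeV}^2 .
\label{vN}
\ee
For $SU(3)$ Yang--Mills theory there are lattice calculations \cite{B1,B2}. In the
sign convention of (\ref{chi}) the most recent result \cite{B2} is
\be
\chi'_{YM}(0)=-(0.44\pm0.10)\cdot10^{-3}~{\rm GeV}^2 .
\label{vB}
\ee

The correlator is known to admit a contact term proportional to $q^2$
\cite{L,GRTV}, so each of these numbers involves a subtraction. In
\cite{IS,NSV,N} the perturbative spectral density is subtracted. In \cite{B2} the
term that diverges at small smoothing radius is subtracted at leading order. The
remainder is treated as a constant of the theory, to be determined with ever better
accuracy.

Here the subtraction is analysed to all orders. For $N_c$ colours and $n_f$
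massless flavours its Borel sum has an imaginary part $\pm\pi\delta$, where
\be
\delta=\frac{N_c^2-1}{256\pi^2b_0^2}\,{\cal N}\Lambda^2,\qquad
{\cal N}=3e^{5/3}\quad\mbox{at leading order in }1/n_f .
\label{main}
\ee
Here $b_0=11N_c/12-n_f/6$ and $\Lambda=\Lambda_{\overline{MS}}$. The subtracted
slope thus has the status of the pole mass of a quark. The difference is that its
ambiguity is not a power correction to a larger quantity.

The form of (\ref{main}) holds for any $n_f$, given the usual relation between
renormalons and the operator product expansion (OPE). The value $3e^{5/3}$ comes
from an exact calculation. For $n_f=0$ and $n_f=3$ we obtain only an estimate,
${\cal N}=7\pm3$, and do not prove that ${\cal N}\ne0$.

That power divergences can leave such ambiguities was pointed out by David for the
induced Newton constant \cite{D}. It is familiar from the pole mass \cite{pole} and
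from lattice matrix elements \cite{MS}. Subtraction constants of scalar correlators
were examined at large $n_f$ in \cite{BKM,J}. The closest work is that of Jamin
\cite{J}, who calculated the scalar gluonium correlator in this limit and related
its pole at $u=2$ to the gluon condensate. We use the modified Borel transformation
of \cite{BYZ}. Our sum for ${\cal N}$ and the use of a running scale follow the
treatment of heavy quark masses in \cite{HJSS}. To our knowledge, the all-order
pseudoscalar correlator, the singularity (\ref{main}) and its gradient flow
counterpart have not been obtained before.

\section{The sum rule to all orders.}

Put $a=\alpha_s/\pi$, with $da/d\ln\mu^2=-b_0a^2-b_1a^3-b_2a^4-\dots$. We take
$Q_5$ in its renormalization group invariant normalization \cite{Z}. The correlator
of $\overline{MS}$ operators differs from ours by a factor independent of $q$. For
$n_f=3$ this factor is $1+\frac43a(\mu)+\dots$, about $1.2$ at
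$\mu^2\approx2$~GeV$^2$.

The spectral density
\be
\rho(s)=\frac{{\rm Im}\,\chi(s)}{\pi s^2}\ge0
\ee
does not depend on contact terms. At $q^2=-Q^2$ the dispersion relation reads
\be
\chi=\chi(0)-\chi'(0)Q^2+Q^4\int_0^\infty\frac{\rho(s)\,ds}{s+Q^2}
+{\rm const}\cdot Q^4 ,
\ee
and it leaves $\chi'(0)$ free. There is no gauge invariant operator of dimension
two, so one demands that $\chi-\chi_{pt}$ have no term proportional to $Q^2$ at
large $Q^2$. The subscript $pt$ denotes the perturbative part. This gives
$\chi'(0)=\int(\rho-\rho_{pt})ds$, or, with a cutoff,
\be
\chi'(0)=\lim_{R\to\infty}\,[X_\varphi(R)-S_\varphi(R)],
\label{def}
\ee
\be
X_\varphi(R)=\int_0^\infty ds\,\rho(s)\varphi(s/R^2),\qquad
S_\varphi(R)=\int_0^\infty ds\,\rho_{pt}(s)\varphi(s/R^2).
\label{XS}
\ee
We allow any bounded weight $\varphi\ge0$ that falls faster than every power and
satisfies $\varphi(y)=1+O(y)$ at small $y$. The step $\varphi=\theta(1-y)$ gives
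eq.~(19) of \cite{IS}. The weight $e^{-y}$ gives the Laplace sum rule of
\cite{NSV,N}. In both cases $S_\varphi$ is a power series in the coupling,
integrated term by term.

It is convenient to use the coupling $x(R^2)$ defined by \cite{BYZ}
\be
\ln\frac{R^2}{\Lambda^2}=\frac1x+b\ln x,\qquad b=\frac{b_1}{b_0^2}.
\label{x}
\ee
Writing $D=d/d\ln R^2$, we have
\be
Dx=-\frac{x^2}{1-bx},\qquad
b_0a(R)=x+\Bigl(\frac{b_2}{b_0^3}-b^2\Bigr)x^3+\dots
\label{Dx}
\ee
The perturbative density is
\be
\rho_{pt}(s)=\kappa\sum_{n\ge2}\rho_nx^n(s),\qquad
\kappa=\frac{N_c^2-1}{256\pi^2b_0^2},\qquad\rho_2=1 .
\ee
At $s=yR^2$ it equals $e^{\ell D}\rho_{pt}(R^2)$ with $\ell=\ln y$, that is
\be
\rho_{pt}(yR^2)=\kappa\Bigl\{x^2+(\rho_3-2\ell)x^3+
\bigl[\rho_4-(3\rho_3+2b)\ell+3\ell^2\bigr]x^4+\dots\Bigr\}.
\label{shift}
\ee

To each series $F=\sum_{n\ge1}f_nx^n$ assign the transform
\be
\tilde F(u)=\sum_nf_n\,\frac{n\,u^n}{\Gamma(n+1+bu)} ,
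\label{tr}
\ee
understood as a power series in $u$ and continued analytically. At $b=0$ this is
$u$ times the ordinary Borel transform. At $b\ne0$ it is a form of the modified
transform of \cite{BYZ}, in which renormalons keep their positions.

Let $t_n=u^n/\Gamma(n+bu)$. The transform of $x^n$ is $t_n-bt_{n+1}$, so that of
$x^n/(1-bx)$ telescopes to $t_n$. By (\ref{Dx}), the transform of $Dx^n$ is then
$-nt_{n+1}$, which is $-u$ times the transform of $x^n$. Hence
\be
\widetilde{DF}(u)=-u\tilde F(u).
\label{Du}
\ee
The rescaling $R^2\to yR^2$ therefore multiplies the transform by $y^{-u}$. Write
$S_\varphi=\kappa R^2\sigma(x)$ with $\sigma=\sum\sigma_nx^n$, and let $\tilde\rho$
be the transform of $\sum\rho_nx^n$. Integrating over $y$ order by order, we get
\be
\tilde\sigma(u)=\Phi(u)\tilde\rho(u),\qquad
\Phi(u)=\int_0^\infty dy\,y^{-u}\varphi(y)=\frac1{1-u}+\Phi_1(u).
\label{fact}
\ee
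The function $\Phi_1=\int dy\,y^{-u}[\varphi(y)-\theta(1-y)]$ is analytic for
${\rm Re}\,u<2$.

The lowest condensate in the OPE has dimension four. We make the standard
assumption \cite{Ben} that $\tilde\rho$ is accordingly regular for $0\le u<2$.
Section 3 verifies this at large $n_f$. The only possible singularity of
$\tilde\sigma$ on this interval is then the pole ${\cal N}/(1-u)$, with
\be
{\cal N}=\tilde\rho(1).
\label{Ndef}
\ee

To see the effect of the pole, consider $K(x)=\sum_{n\ge2}\Gamma(n+b)x^n$.
Comparison of coefficients shows that $(1-bx)(K+DK)=\Gamma(2+b)x^2$. By (\ref{Du}),
\be
\tilde K(u)=\frac{u^2\,\Gamma(2+b)}{(1-u)\Gamma(2+bu)} .
\ee
Thus the transform of $\sigma-{\cal N}K$ is regular for $0\le u<2$, and the whole
singularity resides in ${\cal N}K$. The Borel sum of $K$ is
\be
K=x^{-b}\int_0^\infty du\,\frac{u^{1+b}e^{-u/x}}{1-u\mp i0},\qquad
{\rm Im}\,K=\pm\pi x^{-b}e^{-1/x}=\pm\pi\frac{\Lambda^2}{R^2},
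\ee
where (\ref{x}) was used in the last step. Up to terms that vanish at large $R$,
\be
{\rm Im}\,S_\varphi(R)=\pm\pi\delta,\qquad\delta=\kappa\,{\cal N}\Lambda^2 .
\label{delta}
\ee
This is the first part of (\ref{main}). We call $\delta$ the ambiguity. By
Stirling's formula, the smallest term of $\kappa R^2{\cal N}K$ is
$\sqrt{2\pi x}\,\delta$ at small $x$.

Suppose that ${\cal N}\ne0$. If the series is cut at a fixed order, the remainder
grows as $R^2$ times a power of $x$, and the limit (\ref{def}) does not exist. If
the series is summed, the limit depends on the summation prescription. Since
$\delta$ is independent of $R$ and $\varphi$, no stability criterion in the Borel
parameter can detect this dependence.

Weights that vanish linearly at $y=0$ give no pole in (\ref{fact}). In particular,
the sum rule for the $\eta'$ coupling constant in \cite{IS} is not affected.

\section{The account of quark loops. The value of ${\cal N}$.}

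Power counting does not decide whether ${\cal N}$ vanishes. Taking a discontinuity
supplies a factor $\sin\pi u$, and for a conserved current this makes the transform
of the spectral density vanish at $u=1$. That is why the analogous sum rule for
$f_\pi^2$ is unambiguous. A calculation is needed.

Let $n_f\to\infty$ at fixed $n_fa$, so that $b_0\to-n_f/6$, $b\to0$ and $x=b_0a$.
Absorb $g$ into the gluon field and integrate out the quarks. The gluon action is
then of order $n_f$, while $Q_5$ contains no coupling. A connected diagram for
$\chi$ with $L$ loops of dressed gluon lines is of order $n_f^{-L-1}$. The leading
diagram consists of two dressed propagators joining the bilinear parts
$\varepsilon_{\mu\nu\lambda\sigma}\partial_\mu A^n_\nu\partial_\lambda
A^n_\sigma/16\pi^2$ of the two operators. The anomalous dimension of $Q_5$ enters
only at the next order in $1/n_f$.

The transverse dressed propagator is $4\pi^2\bar a(k^2)/k^2$, where \cite{Ben}
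\be
\bar a(k^2)=\frac{a(\mu)}{1+b_0a(\mu)\ln(e^{-5/3}k^2/\mu^2)}
=\frac1{b_0}\int_0^\infty dv\Bigl(\frac{\bar\Lambda^2}{k^2}\Bigr)^{v},\qquad
\bar\Lambda^2=e^{5/3}\Lambda^2 .
\label{chain}
\ee
Such integrals stand for power series, according to the rule
$\int_0^\infty du\,u^{n-1}e^{-u/x}=(n-1)!\,x^n$. The longitudinal part of the
propagator drops out at the vertex.

There are two Wick contractions. In each, the $\varepsilon$ tensors give
$2[k^2Q^2-(kQ)^2]$. The correlator (\ref{chi}) is minus the Euclidean one, so
\be
\chi_{pt}=-\frac{N_c^2-1}{4}\int\frac{d^4k}{(2\pi)^4}\,
\bar a(k^2)\bar a(l^2)\,\frac{k^2Q^2-(kQ)^2}{k^2l^2},\qquad l=k+Q .
\label{loop}
\ee
Insert (\ref{chain}) with parameters $v$ and $w$, put $u=v+w$, and combine the
denominators with a Feynman parameter. The numerator is unchanged by a shift of $k$
along $Q$, and its angular average is $\frac34k^2Q^2$. The result is
\be
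\int\frac{d^4k}{(2\pi)^4}\frac{k^2Q^2-(kQ)^2}{(k^2)^{1+v}(l^2)^{1+w}}
=\frac{3(Q^2)^{2-u}}{32\pi^2}\,
\frac{\Gamma(u-1)\Gamma(2-v)\Gamma(2-w)}{\Gamma(1+v)\Gamma(1+w)\Gamma(4-u)} .
\label{master}
\ee
The integral converges for $u>1$ and $v,w<2$. The only divergent proper subgraphs
of the diagram are the quark loops, which are already renormalized in
(\ref{chain}). Continuation of (\ref{master}) to small $v,w$ therefore differs from
any other treatment of the overall divergence by a polynomial in $Q^2$, which has
no discontinuity.

With $\Gamma(u-1)\Gamma(2-u)=-\pi/\sin\pi u$ and $v=uz$, we obtain
\be
\chi_{pt}=\kappa Q^4\int_0^\infty du\Bigl(\frac{\bar\Lambda^2}{Q^2}\Bigr)^{u}
\frac{\pi u}{\sin\pi u}\,H(u)+{\rm const}\cdot Q^4,
\label{eucl}
\ee
\be
H(u)=\frac{6}{\Gamma(2-u)\Gamma(4-u)}\int_0^1dz\,
\frac{\Gamma(2-uz)\,\Gamma(2-u+uz)}{\Gamma(1+uz)\,\Gamma(1+u-uz)} .
\label{H}
\ee
The function $H$ is analytic outside the ray $u\ge2$. At $Q^2=-s-i0$ the imaginary
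part of $(Q^2)^{-u}$ is $s^{-u}\sin\pi u$. Hence, to all orders in $n_fa$,
\be
\tilde\rho(u)=u^2e^{5u/3}H(u).
\label{rhot}
\ee

This formula can be checked against the three-loop calculation. The integrand of
(\ref{H}), including the prefactor, equals
$$
\frac{(1-v)(1-w)}{(1-u)^2(1-u/2)(1-u/3)}\,\bigl[1-\zeta(2)u^2+O(u^3)\bigr].
$$
Therefore $H=1+\frac{11}6u+(\frac{91}{36}-\zeta(2))u^2+\dots$, which gives
$\rho_3=7$ and $\rho_4=\frac{251}6-6\zeta(2)$. In terms of $a$,
\be
\rho_{pt}=\frac{(N_c^2-1)a^2}{256\pi^2}\Bigl[1-\frac76n_fa+
\Bigl(\frac{251}{216}-\frac{\zeta(2)}6\Bigr)n_f^2a^2+\dots\Bigr].
\ee
These are exactly the terms of highest degree in $n_f$ in eq.~(23) of \cite{CKSB}.

At $u=1$ the gamma functions under the integral in (\ref{H}) cancel in pairs.
Consequently
\be
H(1)=3,\qquad{\cal N}=3e^{5/3}\approx15.9 ,
\label{Nexact}
\ee
which completes the derivation of (\ref{main}). Apart from its pole at $u=1$, the
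function $\tilde\sigma$ is analytic in the disc $|u|<2$. So for every admissible
weight and every $r<2$,
\be
\sigma_n=(n-1)!\,\bigl[3e^{5/3}+O(r^{-n})\bigr].
\ee

The origin of the ambiguity is visible in (\ref{eucl}). The pole at $u=1$ has a
residue proportional to $\Lambda^2Q^2$. It is a pure contact term, so no operator
of dimension two is needed to cancel it. But the requirement that $\chi-\chi_{pt}$
contain no $Q^2$ term then fails to fix $\chi'(0)$. Minimal subtraction does not
help, since (\ref{eucl}) already omits the power divergence.

Now turn to $N_c=3$ and finite $n_f$. The three-loop result \cite{CKSB}, in the
invariant normalization of \cite{Z}, is
$$
32\pi^2\rho_{pt}=a^2(1+19.42a+227.2a^2)\quad(n_f=3),
$$
\be
32\pi^2\rho_{pt}=a^2(1+24.25a+392.2a^2)\quad(n_f=0).
\ee
For $n_f=3$ we have $b=64/81$ and $b_2=10.06$, and (\ref{Dx}) gives $\rho_3=8.63$,
$\rho_4=45.4$. For $n_f=0$ we have $b=102/121$ and $b_2=22.32$, so that
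$\rho_3=8.82$, $\rho_4=52.6$.

Let $\rho_n(\ell)$ be the coefficients inside the braces in (\ref{shift}). Their
transform is $e^{-\ell u}\tilde\rho(u)$, so the partial sums of
\be
e^\ell\sum_{n\ge2}\frac{n\,\rho_n(\ell)}{\Gamma(n+1+b)}
\ee
approximate ${\cal N}$. We take $\ell=0$ and $\ell=5/3$; the second choice absorbs
the constant in (\ref{chain}). The sums of one, two and three terms are:

\begin{center}
\begin{tabular}{c|ccc|ccc|c}
 & \multicolumn{3}{c|}{$\ell=0$} & \multicolumn{3}{c|}{$\ell=5/3$} & exact\\ \hline
$n_f\to\infty$ & 1.0 & 4.5 & 9.8 & 5.3 & 15.0 & 19.7 & 15.9\\
$n_f=3$ & 0.4 & 1.9 & 4.1 & 2.3 & 7.1 & 9.1 & \\
$n_f=0$ & 0.4 & 1.8 & 4.1 & 2.1 & 6.7 & 10.0 &
\end{tabular}
\end{center}

All the known terms are positive, and they behave alike in the three rows. In the
first row the two three-loop sums bracket the exact value. Taking the same bracket
as the error in the other rows, we estimate ${\cal N}=7\pm3$. With
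$\Lambda=0.34$~GeV for $n_f=3$ and $\Lambda=0.26$~GeV for $n_f=0$ \cite{FLAG},
$$
\delta=(0.5\pm0.2)\cdot10^{-3}~{\rm GeV}^2\quad(n_f=3),
$$
\be
\delta=(0.2\pm0.1)\cdot10^{-3}~{\rm GeV}^2\quad(n_f=0).
\label{num}
\ee
The errors in (\ref{num}) are estimates, not bounds.

\section{The running slope and its $R$-dependence.}

The ambiguity comes entirely from extending $\rho_{pt}$ down to $s=0$. It is
avoided by using $X_\varphi(R)$ of (\ref{XS}) itself, which we call the running
slope. This is the slope at $q^2=0$ of a correlator whose spectral density has been
cut off at $s\sim R^2$. It is nonnegative, and no perturbative quantity enters its
definition. For $n_f=3$ a narrow $\eta'$ contributes to it
$\frac1{12}\tilde f^2_{\eta'}\,\varphi(m^2_{\eta'}/R^2)$, where $\tilde f_{\eta'}$
is the coupling constant of \cite{IS}.

Running slopes with different weights or scales are related by series that have no
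singularity at $u=1$. A change of $R$ is a special case of a change of weight, and
in (\ref{fact}) the pole cancels between any two weights $\varphi$ and $\psi$. Put
$m_k=\int dy\,[\varphi(y)-\psi(y)]\ln^ky$. The OPE and (\ref{shift}) give
$$
X_\varphi(R)-X_\psi(R)=\kappa R^2\Bigl\{m_0x^2+(\rho_3m_0-2m_1)x^3+
$$
\be
+\bigl[\rho_4m_0-(3\rho_3+2b)m_1+3m_2\bigr]x^4+\dots\Bigr\}+O(\Lambda^4/R^2).
\label{conv}
\ee
Logarithms are ignored in the power term. For a step weight this relation needs
the usual assumption of duality. For $\varphi=e^{-y}$ and $n_f=3$ it yields the
evolution equation
\be
\frac{dX}{dR^2}=\kappa\,(x^2+7.78x^3+36.3x^4+\dots)+O(\Lambda^4/R^4).
\ee
The transform of this series is $\Gamma(2-u)\tilde\rho(u)$. Its known coefficients
are large, so the truncation error is considerable when $R^2$ is a few GeV$^2$.
Unlike (\ref{delta}), however, the intrinsic uncertainty of the series in
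(\ref{conv}) is power suppressed.

The running slope can be measured in Euclidean space. For $x_4>0$ define
\be
C(x_4)=-\int d^3x\,\langle Q_5({\bf x},x_4)Q_5(0)\rangle_E
=\frac12\int_0^\infty ds\,s^{3/2}\rho(s)e^{-\sqrt s\,x_4}.
\ee
Since $\int_T^\infty dx_4\,(x_4^2-T^2)e^{-Ex_4}=2E^{-3}(1+ET)e^{-ET}$, we have the
exact relation
\be
\int_T^\infty dx_4\,(x_4^2-T^2)\,C(x_4)=X_\varphi(1/T),\qquad
\varphi(y)=(1+\sqrt y)e^{-\sqrt y}.
\label{lat}
\ee
This weight equals $1-y/2+\dots$ at small $y$, so it is admissible. Only
separations larger than $T$ enter (\ref{lat}). The smoothing radius can therefore
be sent to zero at fixed $T$ without any additive subtraction. The result is
connected with the sum rules by (\ref{conv}), at three loops.

The existing lattice calculations use instead the full second moment of a smoothed
density. Let $\chi'_t$ be the slope for the density at gradient flow time $t$
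\cite{Lu}. At leading order in $1/n_f$ only the linearized flow contributes, because
every nonlinear term adds a gluon loop. The integrand of (\ref{loop}) then acquires
the factor $e^{-2tk^2-2tl^2}$. Taking $Q\to0$ order by order gives
\be
\chi'_{t,pt}=3\kappa b_0^2\int_0^\infty dk^2\,\bar a^2(k^2)e^{-4tk^2}
=\frac{3\kappa}{4t}\int_0^\infty du\,u\,(4t\bar\Lambda^2)^u\,\Gamma(1-u).
\label{flow}
\ee
The pole at $u=1$ produces the ambiguity $3\kappa\bar\Lambda^2$. This reproduces
(\ref{Nexact}) by a second route, which uses neither the spectral density nor the
integral (\ref{master}).

Compare (\ref{flow}) with $S_\varphi$ for $\varphi=e^{-y}$ at $R^2=3/(4t)$:
$$
\chi'_{t,pt}-S_\varphi(R)=\kappa R^2\int_0^\infty du\,u
\Bigl(\frac{\bar\Lambda^2}{R^2}\Bigr)^u\Gamma(1-u)\bigl[3^u-H(u)\bigr]=
$$
\be
=\kappa R^2\Bigl[\Bigl(2\ln3-\frac{11}3\Bigr)x^3+\dots\Bigr].
\label{match}
\ee
The factor $3^u-H(u)$ vanishes at $u=1$. To this order in $1/n_f$, the unsubtracted
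flow slope is thus related to the running slope by a series free of the leading
renormalon.

In \cite{B2} the leading term of order $1/t$ is subtracted, with a coupling defined
from the action density. In our limit that coupling is
$$
x_t=4t^2b_0\int_0^\infty dk^2\,k^2\,\bar a(k^2)e^{-2tk^2}
=\int_0^\infty dv\,(2t\bar\Lambda^2)^v\,\Gamma(2-v),
$$
and (\ref{flow}) becomes
\be
\chi'_{t,pt}=\frac{3\kappa}{4t}\bigl[x_t^2+2(1+\ln2)x_t^3+\dots\bigr].
\ee
The Borel transform of any power of $x_t$ is regular for $u<2$, so this series does
not terminate. At large $n_f$, therefore, no subtraction of fixed order removes the
$1/t$ term. We have not calculated the flow series at $n_f=0$. The absence of an
operator of dimension two leads one to expect the cancellation (\ref{match}), and
with it the same conclusion, in that case too.

\section{Discussion. Comparison with earlier determinations.}

In \cite{IS} the spectrum consists of the $\eta'$ and a continuum above
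$s_0=2.5$~GeV$^2$. Equation (\ref{def}) then reads
$\chi'(0)=\tilde f^2_{\eta'}/12-S(\sqrt{s_0})$ with the step weight. The second
term was considered there at lowest order and dropped. The number (\ref{vIS}) is
therefore a model value of the running slope at $R^2=s_0$, and as such it is well
defined.

For the step weight, (\ref{shift}) gives $\sigma_3=\rho_3+2$ and
$\sigma_4=\rho_4+3\sigma_3+2b$. With $x(s_0)=0.238$ we find
\be
S(\sqrt{s_0})=(0.09+0.22+0.39+\dots)\cdot10^{-3}~{\rm GeV}^2 .
\ee
The first term is indeed small, but the series grows from the start. The three
known terms already amount to half of the difference between (\ref{vIS}) and
(\ref{vN}). The ambiguity (\ref{num}) is as large as the error in (\ref{vIS}), and
three times the error in (\ref{vN}).

The two sum rule analyses can be compared without any subtraction. In the notation
of \cite{N}, the $\eta'$ has $f_{\eta_1}=905\pm72$~MeV and mass $825$~MeV. Its
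contribution to $\int\rho\,ds$ is
$2f^2_{\eta_1}/(8\pi)^2=(2.6\pm0.4)\cdot10^{-3}$~GeV$^2$. In \cite{IS} the same
contribution is $(2.0\pm0.5)\cdot10^{-3}$~GeV$^2$, and we take the physical mass.
Choose $\varphi=e^{-y}$ and $R^2=2$~GeV$^2$, the scale used in \cite{N}. The
continuum adds less than $0.1\cdot10^{-3}$~GeV$^2$ in either model. With the
operators normalized as in those papers,
\be
X=(1.3\pm0.3)\cdot10^{-3}~{\rm GeV}^2\ \ \mbox{from \cite{IS}},\qquad
X=(1.8\pm0.3)\cdot10^{-3}~{\rm GeV}^2\ \ \mbox{from \cite{N}}.
\label{Xnum}
\ee
These values are compatible, and their order is opposite to that of (\ref{vIS}) and
(\ref{vN}). The factor of three between the quoted slopes thus does not come from
the hadronic spectral densities. It comes from what is subtracted from them, that
is, from the order at which the divergent series is cut and from the treatment of
power corrections. Both numbers in (\ref{Xnum}) inherit the model assumptions of
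their sources. A first-principles value requires a measurement such as (\ref{lat}).

In Yang--Mills theory the spectral density vanishes below the pseudoscalar glueball
mass $M_G\approx2.56$~GeV \cite{Ch}, and so does the running slope with the step
weight. At that scale $x=0.164$ and
\be
S(M_G)=(0.07+0.13+0.17+\dots)\cdot10^{-3}~{\rm GeV}^2 .
\ee
As an illustration only, suppose that duality sets in at the gap. Then
$\chi'_{YM}(0)=-S(M_G)$, and the three known terms give about
$-0.4\cdot10^{-3}$~GeV$^2$. The subtraction alone thus has the sign and the size of
the lattice value (\ref{vB}). The estimated ambiguity is twice the quoted lattice
error.

At large $N_c$ both $\kappa$ and the coefficients $\rho_n$ have finite limits. The
ambiguity therefore does not affect the leading term $F_\pi^2/2n_f$ of $\chi'(0)$,
which is of order $N_c$. It enters at the order of the first correction. For
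$N_c=n_f=3$ and $F_\pi=92$~MeV, the estimate (\ref{num}) is about a third of
$F_\pi^2/6$. A claim that $\chi'(0)$ is suppressed or enhanced relative to this
value should therefore specify a scheme. The singlet axial charge of the proton
does not depend on contact terms, so the other ingredients of its relations with
$\chi'(0)$ \cite{IO,SV} must be defined in the same scheme.

To summarize, we have calculated the correlator of topological charge densities to
all orders at large $n_f$ and found that its subtracted slope has the ambiguity
(\ref{main}). The three-loop coefficients indicate that in real QCD this ambiguity
is at least as large as the errors of the determinations (\ref{vIS})--(\ref{vB}).
The running slope is free of it, and allows sum rule and lattice results to be
compared through (\ref{conv}) and (\ref{lat}).

\end{document}
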